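# Large-mass-ratio asymptotics for planar few-body Schrödinger operators with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ particles of mass $M$ in the plane, each coupled by a zero-range force to a single particle of mass $m$, in the limit $M/m\to\infty$. For $N=2$ we prove that the bound state energies, in units of the two-body binding energy, behave as $-\frac{M}{2m}e^{-2\sigma_n}$, where $\sigma_n$ is the $n$-th harmonic number. The hydrogen-like formula obtained from the Born–Oppenheimer approximation is therefore wrong in the leading order for every fixed level. We also find the asymptotics of the counting function up to the two-body threshold. In particular, the number of bound states is asymptotically $M/4m$ for both bosons and fermions. For any fixed $N$ the eigenvalues grow as $(M/m)^{N-1}$, with coefficients given by a comparison operator whose kinetic and potential energies are logarithmic.

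## 1. Introduction

This paper deals with the discrete spectrum of a planar system in which one light particle attracts $N$ heavy ones by a force of zero range, while the heavy particles do not interact with each other. The Hamiltonian is formally

$$-\frac1{2M}\sum_{j=1}^N\Delta_{R_j}-\frac1{2m}\Delta_{R_0}-g\sum_{j=1}^N\delta(R_0-R_j).\tag{1.1}$$

The coupling $g$ has to be renormalized, as we recall in Sec. 2.2. The operator is then labelled by the binding energy of a heavy–light pair, the *dimer*, which we take as the unit of energy. The model describes mixtures of ultracold atoms, such as lithium and caesium, confined to a plane. Its bound states for $N=2$ are called *trimers*.

The basic question is what happens to the bound states when $M/m$ is large. The usual answer comes from the Born–Oppenheimer approximation. If two heavy particles are frozen at distance $R$, the light one has energy $-\kappa(R)^2$, where $\ln\kappa=K_0(\kappa R)$ and $K_0$ is the Macdonald function. This energy behaves as $-2e^{-\gamma}/R$ for small $R$, with $\gamma$ the Euler constant. Using it as a potential for the heavy pair, one arrives at the hydrogen-like levels

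$$-\frac{M}{2m}\,\frac{e^{-2\gamma}}{(n+\frac12)^2},\qquad n=0,1,\dots,\tag{1.2}$$

and at a WKB estimate of the number of trimers; see [BF, NPL]. The three-body problem was solved numerically in [PP], and a discrepancy of about 15% between (1.2) and the numerical ground state was reported in [SB].

On the line, the Born–Oppenheimer asymptotics was recently proved by Cacciapuoti, Posilicano and Saberbaghi [CPS]. For the plane they refer to the non-rigorous study [AT]. In three dimensions, a zero-range model is analyzed within the approximation in [BFT]. To our knowledge no large-mass-ratio asymptotics of the trimer levels, or of their number, has been proved in the planar case.

There are two obstacles to the method of [CPS]. The interaction is supported by subspaces of codimension two, so the Hamiltonian is not a form sum. Moreover, the effective potential has no minimum. At the relevant distances $R\sim m/M$, the kinetic energy of the heavy particles is comparable with the excitation energy of the light one, and no small adiabatic parameter is left.

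The paper is arranged as follows. In Sec. 2 we define the Hamiltonian $H$ and reduce its negative spectrum to that of one operator on the support of the interaction. With

$$\sigma_0:=0,\qquad \sigma_n:=1+\tfrac12+\dots+\tfrac1n,$$

the main results are these.

*Trimer levels.* In Sec. 3 we show that the eigenvalues with angular momentum $l$ are

$$\lambda_{n,l}=-\frac{M}{2m}\,e^{-2\sigma_n}+\mathcal O\Big(\ln\frac Mm\Big),\qquad n=|l|,|l|+1,\dots$$

This follows from explicit two-sided bounds valid for all masses. The degeneracy of (1.2) survives in the limit, but none of its values does.

*Number of trimers.* For identical bosons or fermions the number of eigenvalues below the dimer energy is $\frac{M}{4m}(1+o(1))$. At fixed angular momentum it is $c\sqrt{M/m}\,(1+o(1))$ with an explicit constant $c\approx0.77$. Here the Born–Oppenheimer prediction is correct.

*Larger clusters* are treated in Sec. 4. For any $N$ the $n$-th eigenvalue is $-(M/m)^{N-1}e^{-\ell_n}(1+o(1))$, where $\ell_n$ is the $n$-th eigenvalue of

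$$L=N\ln(1-\Delta)+\frac4N\sum_{i<j}\ln\frac{e^\gamma|x_i-x_j|}{2}.$$

The trimer levels are obtained by enclosing the problem between two operators with separated variables. For an interaction of codimension two such a scheme was used in [EK], where the bounds come from bracketing in a tube. Ours come from Fock's stereographic projection [Fo], combined with a ground state representation of the kind used in [FLS]. The limiting form on the sphere is the one in Beckner's logarithmic Sobolev inequality [Be]. In the last section we compare the results with the Born–Oppenheimer picture and mention some open problems.

## 2. Hamiltonians with heavy–light contact interactions

### 2.1 The configuration space

Let $N\ge2$ and $\hbar=2m=1$, and put

$$\varepsilon:=\frac mM,\qquad \eta:=\frac m{M+m},\qquad \Lambda:=\ln\frac1\eta,\qquad b:=1+\frac\varepsilon N .$$

We measure all positions from the centre of mass of the heavy particles. Their configuration is a point of the Euclidean space

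$$X:=\Big\{x=(x_1,\dots,x_N)\in(\mathbb R^2)^N:\ \sum_jx_j=0\Big\},$$

and the light particle is at $y\in\mathbb R^2$. After the total momentum is removed, the free Hamiltonian in $L^2(X\times\mathbb R^2)$ is $H_0=-\varepsilon\Delta_x-b\Delta_y$. The interaction is supported by the subspaces $\{y=x_j\}$.

We write $x_{ij}:=x_i-x_j$, denote by $k\in X$ the variable dual to $x$, and put $D:=-i\nabla_x$. For $q\in\mathbb R^2$ let $e_jq\in X$ be the vector with components $(\delta_{ij}-\frac1N)q$, so that $\langle e_jq,x\rangle=q\cdot x_j$. Finally, let

$$\tau_j(k):=|k|^2-\eta|k_j|^2,\qquad\text{so that}\quad (1-\eta)|k|^2\le\tau_j(k)\le|k|^2 .$$

### 2.2 The singular interaction

We use the quadratic form of Dell'Antonio, Figari and Teta [DFT]. For its derivation from regularized interactions see also [DR, GH].

To a vector of *charges* $\xi=(\xi_1,\dots,\xi_N)\in L^2(X)^N$ and a number $E>0$ we associate the function

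$$G_E\xi:=(H_0+E)^{-1}\sum_j\xi_j(x)\,\delta(y-x_j).$$

The map $G_E$ is bounded into $L^2(X\times\mathbb R^2)$. Let $\mathcal D$ be the Hilbert space of charges with $\sum_j\int\ln(2+|k|^2)|\hat\xi_j|^2dk<\infty$, and let $\mathcal G_E$ be the convolution kernel of $(H_0+E)^{-1}$. On $\mathcal D$ we define

$$\Phi_E[\xi]:=\frac1{4\pi(1+\varepsilon)}\sum_j\int\ln\big(E+\varepsilon\tau_j(k)\big)|\hat\xi_j|^2dk-\sum_{i\ne j}\iint\overline{\xi_i(x)}\,\mathcal G_E(x-x',x_i-x_j')\,\xi_j(x')\,dx\,dx'.$$

The double integrals converge absolutely by Lemma 2.1 below. The form $Q$ of the Hamiltonian is defined on the functions $\psi=\varphi+G_E\xi$ with $\varphi\in H^1$ and $\xi\in\mathcal D$ by

$$Q[\psi]+E\|\psi\|^2=\|(H_0+E)^{1/2}\varphi\|^2+\Phi_E[\xi].\tag{2.1}$$

The decomposition of $\psi$ is unique, because a subspace of codimension two supports no nonzero element of $H^{-1}$, and the same is true for a finite union of them. The resolvent identity gives $\Phi_E[\xi]-\Phi_{E'}[\xi]=(E-E')\langle G_E\xi,G_{E'}\xi\rangle$, from which one sees that neither $Q$ nor its domain depends on $E$. For a single heavy particle $\Phi_E$ is a multiple of $\ln E$, so the dimer energy is $-1$.

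### 2.3 Reduction to the charges

Let $g_t$ be the kernel of $e^{t\Delta_x}$. Then

$$\mathcal G_E(x,y)=\int_0^\infty e^{-Et}g_{\varepsilon t}(x)\,\frac{e^{-|y|^2/4bt}}{4\pi bt}\,dt .$$

After the unitary dilation $x\mapsto\sqrt{\varepsilon/E}\,x$, the form $4\pi(1+\varepsilon)\Phi_E$ becomes the form of $\ln E+A$. The operator matrix $A$ does not depend on $E$:

$$A_{jj}=\ln(1+\tau_j(D)),\qquad A_{ij}=-T_{ij}\quad(i\ne j),$$

$$T_{ij}(x,x')=\frac{1+\varepsilon}{b}\int_0^\infty\frac{dt}t\,e^{-t}g_t(x-x')\exp\Big(-\frac{\varepsilon|x_i-x_j'|^2}{4bt}\Big).$$

These kernels are positive, and $T_{ij}(x,x')=T_{ji}(x',x)$. Completing the square in $x'$ and using $b+\varepsilon(1-\frac1N)=1+\varepsilon$, we obtain

$$(T_{ij}f)(x)=\int_0^\infty\frac{dt}t\,e^{-t-\eta|x_{ij}|^2/4t}\,\big(e^{-t\tau_j(D)}f\big)(F_{ij}x),\qquad F_{ij}x:=x+\eta\,e_jx_{ij}.\tag{2.2}$$

The linear map $F_{ij}$ multiplies $x_{ij}$ by $1-\eta$ and has determinant $(1-\eta)^2$. We will also use the formula $\int_0^\infty e^{-t-\zeta^2/4t}\,dt/t=2K_0(\zeta)$.

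**Lemma 2.1.** *Let $\eta\le\eta_0<1$ and $w_\eta(r):=\int_\eta^1(1-e^{-sr^2})\,ds/s$. There is a $C$ depending only on $\eta_0$ such that*

$$|\langle f,T_{ij}g\rangle|\le\frac12\int_X\big(\Lambda+C-w_\eta(|x_{ij}|)\big)\big(|f|^2+|g|^2\big)\,dx .$$

*In particular, $T_{ij}$ is bounded.*

*Proof.* We apply the Schur test with the function $u=1/r$, where $r=|x_{ij}|$. On functions of $x_{ij}$ the operator $\tau_j(D)$ acts as $-(2-\eta)$ times the planar Laplacian. In the plane,

$$\big(e^{s\Delta}|\cdot|^{-1}\big)(r)=\frac1r\,\Theta\Big(\frac{r^2}{8s}\Big),\qquad\Theta(z):=\sqrt{2\pi z}\,e^{-z}I_0(z)\le\min\Big\{1+\frac Cz,\sqrt{2\pi z}\Big\}.$$

Substituting $t=sr^2$ in (2.2) we get

$$\frac{T_{ij}u}{u}=\frac1{1-\eta}\int_0^\infty\frac{ds}s\,e^{-sr^2-\eta/4s}\,\Theta\Big(\frac{(1-\eta)^2}{8(2-\eta)s}\Big).$$

The regions $s<\eta$ and $s>1$ give bounded contributions. For $\eta<s<1$ the last factor is at most $1+Cs$. Since $\int_\eta^1e^{-sr^2}ds/s=\Lambda-w_\eta(r)$ and $\eta\Lambda$ is bounded, we find $T_{ij}u\le(\Lambda+C-w_\eta)u$. The same holds for the transposed kernel $T_{ji}$. It remains to integrate the inequality

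$$2|f(x)||g(x')|\le|f(x)|^2\frac{u(x')}{u(x)}+|g(x')|^2\frac{u(x)}{u(x')}$$

against $T_{ij}(x,x')$. ∎

By the lemma, $\Phi_E$ is equivalent to the squared norm of $\mathcal D$ when $E$ is large. Hence $Q$ is closed and bounded from below. We denote the associated self-adjoint operator by $H$.

Rotations of the plane and permutations of the heavy particles commute with $H$. They also act on the charges, a permutation acting on both the argument and the index, and they commute with $A$. By a *sector* we mean the whole space, or its subspace with prescribed angular momentum or prescribed Bose or Fermi statistics. We need the following version of the Birman–Schwinger principle, cf. [DR, GL].

**Proposition 2.2.** *In any sector and for any $E>0$, the spectral subspaces of $H$ for $(-\infty,-E)$ and of $A$ for $(-\infty,-\ln E)$ have the same dimension. Consequently, the minimax values $\lambda_n$ of $H$ and $a_n$ of $A$ are related by $\lambda_n=-e^{-a_n}$.*

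*Proof.* By uniqueness of the decomposition, $\psi$ lies in a sector if and only if $\varphi$ and $\xi$ do. If the form (2.1) is negative definite on a subspace, then $\psi\mapsto\xi$ is injective there and $\Phi_E$ is negative definite on the image. Conversely, if $\Phi_E$ is negative definite on a subspace, then (2.1) is negative definite on its image under the injective map $G_E$. ∎

## 3. Asymptotics for the trimer

In this section $N=2$. We put

$$\beta:=1-\eta=\frac M{M+m},\qquad h^2:=1-\beta^2,\qquad\text{so that}\quad h^{-2}=\frac M{2m}+\frac34+\mathcal O\Big(\frac mM\Big).$$

We parametrize $X$ by $r\in\mathbb R^2$ through $x_{12}=\sqrt{2-\eta}\,r$, and denote the dual variable by $p$. Then $\tau_1=\tau_2=p^2$, and by (2.2) both $T_{12}$ and $T_{21}$ are equal to

$$(Tf)(r)=\int_0^\infty\frac{dt}t\,e^{-t-h^2r^2/4t}\,(e^{t\Delta}f)(\beta r).\tag{3.1}$$

Applying this formula to plane waves we find the kernel of $T$ in the momentum representation,

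$$T(p,p')=\frac1\pi\,\frac1{h^2+p^2+p'^2-2\beta p\cdot p'}=\frac1\pi\,\frac1{h^2(1+p^2)+|p'-\beta p|^2}.\tag{3.2}$$

This is the planar Skorniakov–Ter-Martirosian kernel, cf. [PP]. We have the operator inequalities

$$0\le T\le2K_0(h|r|).\tag{3.3}$$

The first holds because (3.2) is a superposition of the positive definite kernels $e^{-t(p^2+p'^2)}e^{2\beta tp\cdot p'}$. The second is the Schur test for (3.1) with a constant test function.

On the subspaces $\xi_1=\pm\xi_2$ the operator $A$ acts as $A^\pm=\ln(1+p^2)\mp T$. By (3.3) we have $A^-\ge0$, while all minimax values of $A^+$ are non-positive in each sector. Thus only $A^+$ matters. On its subspace the exchange of the heavy particles acts as $r\mapsto-r$, so the states below $-1$ are bosonic for even angular momentum $l$ and fermionic for odd $l$.

Let $\lambda_{n,l}$, $n=|l|,|l|+1,\dots$, be the minimax values of $H$ at angular momentum $l$, in ascending order. For $E\ge1$ let $\mathcal N(E)$ be the dimension of the spectral subspace of $H$ for $(-\infty,-E)$, and let $\mathcal N_l(E)$ be its part with angular momentum $l$. We will see in Sec. 3.4 that these numbers are finite, so every $\lambda_{n,l}<-1$ is an isolated eigenvalue.

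**Theorem 3.1.** *(a) For all masses, all $l\in\mathbb Z$ and all $n\ge|l|$,*

$$h^{-2}e^{-2\sigma_n/\beta}\le-\lambda_{n,l}\le h^{-2}e^{-2\sigma_n+\delta_n},$$

*where, with $\nu:=n(n+1)$,*

$$\delta_n:=\frac{h^2}{\beta^2}\ln\frac1{h^2}+\nu h^2\Big(2+\ln\Big(1+\frac1{\nu h^2}\Big)\Big)$$

*and the last term is absent for $n=0$. In particular, for fixed $n$,*

$$\lambda_{n,l}=-\frac M{2m}\,e^{-2\sigma_n}+\mathcal O\Big(\ln\frac Mm\Big)\quad\text{as}\quad\frac Mm\to\infty,$$

*and the relative error tends to zero whenever $n=o(\sqrt{M/m})$.*

*(b) Fix $E\ge1$ and $l\in\mathbb Z$. Let $\zeta_E$ solve $2K_0(\zeta_E)=\ln E$, with $\zeta_1:=\infty$. As $M/m\to\infty$,*

$$\mathcal N(E)=\frac M{2m}\Big(1-\frac12\zeta_E^2K_2(\zeta_E)+o(1)\Big),$$

$$\mathcal N_l(E)=\sqrt{\frac M{2m}}\,\Big(\frac1\pi\int_0^{\zeta_E}\operatorname{arcosh}\frac{e^{K_0(\zeta)}}{\sqrt E}\,d\zeta+o(1)\Big).$$

*The bosonic and the fermionic states each make up asymptotically one half of $\mathcal N(E)$. In particular, for either statistics the number of trimers is $\frac M{4m}(1+o(1))$.*

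We prove part (a) in the next two subsections and part (b) in the remaining ones.

### 3.1 Estimates by rotationally invariant operators

The stereographic projection identifies the $p$-plane with the unit sphere $\mathbb S^2$. The normalized surface measure is $d\omega=\pi^{-1}(1+p^2)^{-2}dp$. Two points at angular distance $\vartheta$ satisfy

$$s(p,p'):=\frac{|p-p'|^2}{(1+p^2)(1+p'^2)}=\sin^2\frac\vartheta2 .$$

The substitution $\hat f(p)=\pi^{-1/2}(1+p^2)^{-1}g(p)$ is unitary onto $L^2(d\omega)$. It turns $T$ into the integral operator with the kernel

$$K(p,p')=\frac{(1+p^2)(1+p'^2)}{h^2+p^2+p'^2-2\beta p\cdot p'} .$$

The mass of this kernel can be computed exactly, and it cancels the logarithmic term of $A^+$ up to a constant and a small bounded remainder.

**Lemma 3.2.** *On the form domain of $A^+$,*

$$A^+[f]=\ln h^2\,\|g\|^2-\int W|g|^2d\omega+\frac12\iint K(p,p')\,|g(p)-g(p')|^2d\omega\,d\omega',\tag{3.4}$$

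*where $W(p):=\frac{h^2}{\beta^2+p^2}\ln\frac{1+p^2}{h^2}$. Moreover,*

$$0<W\le\frac{h^2}{\beta^2}\ln\frac1{h^2},\qquad\frac1{s+h^2}\le K\le\frac1{\beta s}.\tag{3.5}$$

*Proof.* We use the formula $(YZ)^{-1}=\int_0^1(uY+(1-u)Z)^{-2}du$ with $Y=h^2(1+p^2)+|p'-\beta p|^2$ and $Z=1+p'^2$. Here

$$uY+(1-u)Z=|p'-u\beta p|^2+(1-u\beta^2)(1+up^2),$$

and therefore

$$\int K\,d\omega'=\int_0^1\frac{(1+p^2)\,du}{(1-u\beta^2)(1+up^2)}=\frac{1+p^2}{\beta^2+p^2}\ln\frac{1+p^2}{h^2}=\ln(1+p^2)-\ln h^2+W(p).$$

Expanding the square in (3.4) now gives the identity. All the integrals converge absolutely on the form domain.

With $v=(1+p^2)/h^2>1$ we have $W=\ln v/(v-1)$, which is decreasing in $v$. Hence $0<W\le W(0)$. Finally,

$$\frac1K=\beta s+\eta\,\frac{2-\eta+p^2+p'^2}{(1+p^2)(1+p'^2)},$$

and the last term lies between $0$ and $\eta(2-\eta)=h^2$. ∎

For $t\ge0$ consider the forms

$$J_t[g]:=\frac12\iint\frac{|g(p)-g(p')|^2}{s(p,p')+t}\,d\omega\,d\omega',$$

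which are invariant under all rotations of $\mathbb S^2$. The lemma gives the two-sided bound

$$\ln h^2-W(0)+J_{h^2}\le A^+\le\ln h^2+\beta^{-1}J_0 .\tag{3.6}$$

We will use the upper bound only on finite combinations of spherical harmonics. These are bounded, so they belong to the form domain of $A^+$.

### 3.2 Eigenvalues of the comparison operators

For fixed $p$ the variable $s$ is uniformly distributed on $[0,1]$. By the Funk–Hecke formula, $J_t$ is diagonal in the basis of spherical harmonics $Y_{n,l}$, with the eigenvalues

$$\mu_n(t)=\int_0^1\frac{1-P_n(1-2s)}{s+t}\,ds .$$

Here $P_n$ is the Legendre polynomial, and the case $t=0$ follows by monotone convergence.

**Lemma 3.3.** *The numbers $\mu_n(t)$ increase with $n$, and $\mu_n(0)=2\sigma_n$. For $n\ge1$ and $t>0$,*

$$\mu_n(t)\ge2\sigma_n-\nu t\Big(2+\ln\Big(1+\frac1{\nu t}\Big)\Big).$$

*Proof.* At the point $1-2s$ the Legendre recurrence reads

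$$(n+1)(P_n-P_{n+1})-n(P_{n-1}-P_n)=2s(2n+1)P_n .$$

Divide by $s$ and integrate over $[0,1]$. The right-hand side gives $2$ for $n=0$ and zero otherwise. Hence $(n+1)(\mu_{n+1}(0)-\mu_n(0))=2$ for all $n$, and $\mu_0(0)=0$.

For $t>0$, Neumann's integral gives $\mu_n(t)=2Q_0(z)-2Q_n(z)$ with $z=1+2t$. The Legendre function of the second kind,

$$Q_n(z)=\int_0^\infty\big(z+\sqrt{z^2-1}\,\cosh u\big)^{-n-1}du,$$

decreases with $n$. Finally, $0\le1-P_n(1-2s)\le\min\{\nu s,2\}$, so

$$\mu_n(0)-\mu_n(t)=\int_0^1\frac{t\,(1-P_n(1-2s))}{s(s+t)}\,ds\le\int_0^{1/\nu}\frac{\nu t\,ds}{s+t}+\int_{1/\nu}^\infty\frac{2t\,ds}{s^2}.$$

Evaluating the two integrals gives the claim. ∎

*Proof of Theorem 3.1(a).* Rotations of the plane are rotations of $\mathbb S^2$ about the polar axis. The sector with angular momentum $l$ is therefore spanned by the $Y_{n,l}$ with $n\ge|l|$. By (3.6), Lemma 3.3 and the minimax principle, the minimax values $a_{n,l}$ of $A^+$ in this sector satisfy

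$$\ln h^2+2\sigma_n-\delta_n\le a_{n,l}\le\ln h^2+2\sigma_n/\beta .$$

Proposition 2.2 gives $\lambda_{n,l}=-e^{-a_{n,l}}$, which proves the bounds. The asymptotic statements follow, because $\beta^{-1}=1+\varepsilon$ and $\delta_n\to0$ whenever $h\to0$ and $nh\to0$. ∎

### 3.3 Two counting lemmas

For a compact self-adjoint operator $B$, let $n(t,B)$ be the number of its eigenvalues exceeding $t>0$. The first lemma is a variant of the trace argument of Kac, Murdock and Szegő [KMS].

**Lemma 3.4.** *Let $B_h$ be operators in $L^2(\mathbb R^d)$ with real symmetric kernels. Suppose that $b_h(p,q):=h^dB_h(p,p+hq)$ converges in $L^2(\mathbb R^{2d})$, as $h\to0$, to a function $b_0$ which is even in $q$. Put $a(p,r):=\int b_0(p,q)e^{iq\cdot r}dq$. If the set $\{a=1\}$ has measure zero, then*

$$h^d\,n(1,B_h)\to(2\pi)^{-d}\,|\{a>1\}| .$$

*Proof.* Take a real $c\in C_0^\infty(\mathbb R^{2d})$ which is even in $q$, and define $\check c$ from $c$ as $a$ was defined from $b_0$. The operators

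$$C_h(p,p'):=h^{-d}c\Big(\frac{p+p'}2,\frac{p'-p}h\Big)$$

are self-adjoint, and uniformly bounded by the Schur test. A change of variables and dominated convergence give $h^d\operatorname{tr}C_h^j\to(2\pi)^{-d}\iint\check c^{\,j}$ for all $j\ge2$. By the Weierstrass theorem, for each $t>0$ the limit points of $(2\pi h)^dn(t,C_h)$ lie between $|\{\check c>t\}|$ and $|\{\check c\ge t\}|$.

For $0<\theta<\frac12$, the Weyl inequalities give

$$n(1+\theta,C_h)-\theta^{-2}\|B_h-C_h\|_{\rm HS}^2\le n(1,B_h)\le n(1-\theta,C_h)+\theta^{-2}\|B_h-C_h\|_{\rm HS}^2 ,$$

and $h^d\|B_h-C_h\|^2_{\rm HS}\to\|b_0-c\|^2$. Let $h\to0$ and then $c\to b_0$ in $L^2$, so that $\check c\to a$ in $L^2$. It follows that the limit points of $(2\pi h)^dn(1,B_h)$ lie between $|\{a>1+2\theta\}|$ and $|\{a>1-2\theta\}|$. Now let $\theta\to0$. ∎

The second lemma controls the small momenta, which matter at the threshold $E=1$.

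**Lemma 3.5.** *Fix $\alpha>0$ and let $0<\delta\le1$. Let $n_l(\delta,h)$ be the maximal dimension of a space of functions with angular momentum $l$ and with Fourier transforms supported in $\{|p|\le\delta\}$, on which $\ln(1+p^2)-\alpha T$ is negative definite. These numbers are finite, they vanish for $|l|\ge C/h$ with $C=C(\alpha)$, and*

$$\lim_{\delta\to0}\ \limsup_{h\to0}\ h\sup_ln_l(\delta,h)=0 .$$

*Proof.* We use (3.3) and the inequality $\ln(1+p^2)\ge p^2/2$ for $|p|\le1$, and rescale the functions by the factor $h$. The space then consists of functions $f=F(|r|)e^{il\phi}$ with $\operatorname{supp}\hat f\subset\{|p|\le\delta/h\}$, which satisfy

$$h^2\|\nabla f\|^2<\int U(|r|)\,|f|^2dr\quad(f\ne0),\qquad U:=4\alpha K_0 .\tag{3.7}$$

Since $\|\nabla f\|^2\ge l^2\int|r|^{-2}|f|^2dr$ and $\varrho^2U(\varrho)$ is bounded, this is impossible for $|l|\ge C/h$.

Choose $\rho>1$ so large that $\varrho^2U(\varrho)$ increases on $(0,1/\rho)$ and decreases on $(\rho,\infty)$. Divide $[1/\rho,\rho]$ into intervals of length at most $\ell$, and require that $F$ vanish at all their endpoints. On each interval $\int|F|^2\le\ell^4\int|F''|^2$. Moreover, $|F''|\le|\nabla^2f|$ and $\|\nabla^2f\|\le(\delta/h)\|\nabla f\|$. Hence

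$$\int_{1/\rho<|r|<\rho}U|f|^2dr\le U(1/\rho)\,\rho^2\ell^4\delta^2h^{-2}\|\nabla f\|^2\le\tfrac12h^2\|\nabla f\|^2,$$

provided $\ell=c_\rho h\delta^{-1/2}$ with $c_\rho$ small enough. We have imposed at most $2+C_\rho\delta^{1/2}/h$ linear conditions.

On the remaining subspace we pass to the variable $t=\ln\varrho$, where $\varrho=|r|$. Then (3.7) implies

$$\tfrac12h^2\int_{|t|>\ln\rho}|\partial_tF|^2dt<\int_{|t|>\ln\rho}\varrho^2U(\varrho)\,|F|^2dt,$$

and $F$ vanishes at $t=\pm\ln\rho$. Calogero's bound [RS, Thm. XIII.9] says that a Dirichlet operator $-\partial_t^2-v$ on a halfline, with $v\ge0$ monotone decreasing, has at most $\frac2\pi\int\sqrt v$ negative eigenvalues. It applies on both halflines. Indeed, $\varrho^2U$ decays exponentially in $|t|$, so $F$ can be approximated in both integrals by compactly supported functions. We conclude that

$$n_l(\delta,h)\le2+\frac{C_\rho\,\delta^{1/2}}h+\frac{2\sqrt2}{\pi h}\Big(\int_0^{1/\rho}+\int_\rho^\infty\Big)\sqrt{U(\varrho)}\,d\varrho .$$

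Multiply by $h$ and let $h\to0$, then $\delta\to0$, then $\rho\to\infty$. ∎

### 3.4 Proof of Theorem 3.1(b)

Put $V(p):=\ln(E(1+p^2))$. By Proposition 2.2, $\mathcal N(E)$ is the maximal dimension of a subspace on which $V-T$ is negative definite.

*Step 1: away from the threshold.* Let $\Omega=\{|p|>\delta\}$, where either $E>1$ and $\delta=0$, or $E=1$ and $\delta>0$. For $\alpha\ge1$ put

$$B_h:=\alpha\,1_\Omega V^{-1/2}\,T\,V^{-1/2}1_\Omega .$$

The maximal dimension of a subspace of $L^2(\Omega)$ on which $V-\alpha T$ is negative definite is $n(1,B_h)$. Since $(1-\beta)/h\to0$, formula (3.2) shows that almost everywhere

$$h^2B_h(p,p+hq)\to b_0(p,q):=\frac{\alpha\,1_\Omega(p)}{\pi V(p)\,(1+p^2+q^2)} .$$

Using $2V(p)^{-1}V(p')^{-1}\le V(p)^{-2}+V(p')^{-2}$ and integrating over $p'$, we also find

$$h^2\|B_h\|_{\rm HS}^2\le\frac{\alpha^2}\pi\int_\Omega\frac{dp}{(1+p^2)V(p)^2}=\|b_0\|^2<\infty .$$

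Together with the almost everywhere convergence, this norm bound implies convergence in $L^2$. Thus Lemma 3.4 applies with $d=2$ and

$$a(p,r)=\alpha\,1_\Omega(p)\,\frac{2K_0(\sqrt{1+p^2}\,|r|)}{V(p)} .\tag{3.8}$$

The set $\{a=1\}$ has measure zero, because $K_0$ is strictly decreasing.

*Step 2: fixed statistics.* The restriction of $B_h$ to even or odd functions is unitarily equivalent to the operator on the halfplane $\{p_1>0\}$ with the kernel $B_h(p,p')\pm B_h(p,-p')$. The squared Hilbert–Schmidt norm of the second term is

$$h^{-2}\iint_{p_1>0>p_1+hq_1}|b_h|^2\,dp\,dq=o(h^{-2}).$$

Hence Lemma 3.4 applies with $b_0$ restricted to the halfplane, and we get one half of the phase space volume.

*Step 3: fixed angular momentum.* In the sector $l$, the operator $T$ acts in $L^2(\mathbb R_+,dp)$ with the kernel

$$T_l(p,p')=\frac{2\sqrt{pp'}}{\sqrt{u^2-v^2}}\Big(\frac v{u+\sqrt{u^2-v^2}}\Big)^{|l|},\qquad u=h^2+p^2+p'^2,\quad v=2\beta pp' .$$

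Here $u-v=h^2(1+p^2)+(p'-\beta p)^2$ and $u+v\ge2(1+\beta)pp'$. Consequently,

$$hT_l(p,p+hq)\to\frac1{\sqrt{1+p^2+q^2}},\qquad h\int_0^\infty T_l(p,p')^2dp'\le\frac2{1+\beta}\,\frac\pi{\sqrt{1+p^2}} .$$

The last bound tends to $\int_{\mathbb R}(1+p^2+q^2)^{-1}dq$, and $(1+p^2)^{-1/2}V^{-2}$ is integrable over $(\delta,\infty)$. As in Step 1 we obtain convergence in $L^2$. Lemma 3.4 applies with $d=1$, and the symbol is again (3.8), now with $p>\delta$ and $r\in\mathbb R$.

*Step 4: the volumes.* Let $\alpha=1$ and $\delta=0$, and define $\zeta(p)$ by $2K_0(\zeta(p))=V(p)$. Then $\{a>1\}=\{\sqrt{1+p^2}\,|r|<\zeta(p)\}$. For $d=2$ we use $d\ln(1+p^2)=-2K_1(\zeta)\,d\zeta$ and $(\zeta^2K_2)'=-\zeta^2K_1$ to get

$$\frac{|\{a>1\}|}{(2\pi)^2}=\frac12\int_0^{\zeta_E}\zeta^2K_1(\zeta)\,d\zeta=1-\frac12\zeta_E^2K_2(\zeta_E).$$

For $d=1$ we substitute $p=\sinh t$, so that $\cosh t=E^{-1/2}e^{K_0(\zeta)}$, and get

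$$\frac{|\{a>1\}|}{2\pi}=\frac1\pi\int_0^\infty\zeta\,dt=\frac1\pi\int_0^{\zeta_E}\operatorname{arcosh}\frac{e^{K_0(\zeta)}}{\sqrt E}\,d\zeta .$$

This proves the claim for $E>1$.

*Step 5: the threshold.* The lower bounds for $E=1$ follow from $\mathcal N(1)\ge\mathcal N(E)$, and its analogues in the sectors, by letting $E\downarrow1$.

For the upper bounds let $\chi$ be the indicator of $\{|p|\le\delta\}$, and let $0<\theta<1$. Since $T\ge0$,

$$T\le(1+\theta)(1-\chi)T(1-\chi)+(1+\theta^{-1})\chi T\chi .$$

The right-hand side is block diagonal, and so is $V$. Hence

$$\mathcal N(1)\le n(1,B_h)+\sum_ln_l(\delta,h),$$

where $B_h$ is taken with $\alpha=1+\theta$ and $n_l$ with $\alpha=1+\theta^{-1}$. The corresponding inequality holds in each sector. By Lemma 3.5, both $h^2\sum_ln_l$ and $hn_l$ vanish in the limit $h\to0$ followed by $\delta\to0$. The first term is controlled by Steps 1–3, and its phase space region is contained in

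$$\big\{2(1+\theta)K_0(\sqrt{1+p^2}\,|r|)>\ln(1+p^2)\big\}.$$

For both $d=1$ and $d=2$ this set has finite measure, which tends to the value found in Step 4 as $\theta\to0$. ∎

**Remarks 3.6.** (a) Formula (3.4) gives two further terms for the ground state. The double integral vanishes on constants, and for small $h$ it is at least $\|g\|^2$ on their orthogonal complement. Since $\|W\|_\infty=\mathcal O(h^2\ln h)$, perturbation theory gives $a_{0,0}=\ln h^2-\int W\,d\omega+\mathcal O(h^4\ln^2h)$. The variable $(1+p^2)^{-1}$ is uniformly distributed on $[0,1]$, whence $\int W\,d\omega=\frac12h^2\ln h^{-2}+\frac14h^2+\mathcal O(h^4\ln h)$. Therefore

$$-\lambda_{0,0}=\frac M{2m}+\frac12\ln\frac M{2m}+1+o(1).$$

(b) Numerical evaluation of the integral in Theorem 3.1(b) gives $\mathcal N_l(1)\approx0.77\sqrt{M/m}$. For $M/m=100$ the thresholds tabulated in [PP] yield 26 bosonic trimers, 26 fermionic ones, and 8 with $l=0$. The asymptotic formulae give 25, 25 and 7.7.

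## 4. Clusters with $N$ heavy particles

Now let $N\ge2$ be arbitrary and fixed. The heavy particles may be distinguishable, bosons or fermions, and all function spaces are restricted accordingly. Let $\mathcal Q\subset L^2(X)$ be the Hilbert space with the norm

$$\|f\|_{\mathcal Q}^2:=\|f\|^2+\int\ln(1+|k|^2)|\hat f|^2dk+\int\ln(1+|x|^2)|f|^2dx .$$

It is compactly embedded in $L^2(X)$. Cutting off and mollifying shows that the Schwartz space $\mathcal S$ is dense in it. With $v_{ij}(x):=\ln(e^{2\gamma}|x_{ij}|^2/4)$, the comparison operator is

$$L:=N\ln(1-\Delta_x)+\frac2N\sum_{i<j}v_{ij} .$$

**Theorem 4.1.** *The form of $L$ is closed and bounded from below on $\mathcal Q$, so $L$ has discrete spectrum $\ell_1\le\ell_2\le\dots$ For any fixed $n$ and all sufficiently large $M/m$, the operator $H$ has at least $n$ eigenvalues below its essential spectrum, and*

$$\lambda_n=-\Big(\frac Mm\Big)^{N-1}e^{-\ell_n}\,(1+o(1))\quad\text{as}\quad\frac Mm\to\infty .$$

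The proof rests on Lemma 2.1 and on the following limit.

**Lemma 4.2.** *For $f\in\mathcal S$ we have $(T_{ij}-\Lambda)f\to-\big(\ln(1-\Delta_x)+v_{ij}\big)f$ in $L^2(X)$ as $\eta\to0$.*

*Proof.* By (2.2),

$$T_{ij}f=2K_0(\sqrt\eta\,|x_{ij}|)\,f\circ F_{ij}+\int_0^\infty\frac{dt}t\,e^{-t-\eta|x_{ij}|^2/4t}\big[(e^{-t\tau_j(D)}-1)f\big]\circ F_{ij} .$$

The integrand has norm at most $(1-\eta)^{-1}e^{-t}\|\Delta f\|$. For each $t$ it converges in $L^2$ to $t^{-1}e^{-t}(e^{t\Delta}-1)f$. By Frullani's formula the integral therefore tends to $-\ln(1-\Delta_x)f$.

In the first term, $2K_0(\sqrt\eta\,|x_{ij}|)=\Lambda-v_{ij}+\mathcal O(\sqrt\eta\,|x_{ij}|)$ uniformly in $x$. Also $|f\circ F_{ij}-f|\le C_J\,\eta\,(1+|x|)^{-J}$ for every $J$. Hence this term equals $(\Lambda-v_{ij})f+o(1)$ in $L^2$. ∎

*Proof of Theorem 4.1.* Let $\eta\le\frac12$ and $A_\eta:=A+(N-1)\Lambda$. Lemma 2.1 gives

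$$A_\eta[\xi]\ge\sum_j\Big(\int\ln(1+|k|^2)|\hat\xi_j|^2dk+\sum_{i\ne j}\int w_\eta(|x_{ij}|)\,|\xi_j|^2dx\Big)-C\|\xi\|^2\tag{4.1}$$

with $C$ independent of $\eta$. The functions $w_\eta(r)$ increase with $r$, and as $\eta\downarrow0$ they increase to $w_0(r)\ge\ln(1+r^2)$. Moreover, $\sum_{i\ne j}|x_{ij}|^2\ge|x|^2$ for each $j$.

By Lemma 4.2, any vector $\phi$ with components in $\mathcal S$ satisfies, in $L^2$,

$$(A_\eta\phi)_i=\Lambda\sum_{j\ne i}(\phi_i-\phi_j)+\ln(1-\Delta_x)\sum_j\phi_j+\sum_{j\ne i}v_{ij}\phi_j+o(1).\tag{4.2}$$

Let $\iota f:=N^{-1/2}(f,\dots,f)$. The map $\iota$ is an isometry which respects the statistics. For $\phi=\iota f$ the divergent term in (4.2) is absent, so $A_\eta\iota f$ converges, and

$$\langle\iota u,A_\eta\iota f\rangle\to\langle u,Lf\rangle,\qquad u\in L^2(X),\quad f\in\mathcal S.\tag{4.3}$$

*Step 1: the operator $L$.* Passing to the limit in (4.1) with $\xi=\iota f$, we get $L[f]\ge\|f\|_{\mathcal Q}^2-C\|f\|^2$ on $\mathcal S$. The kinetic term and the positive parts of the $v_{ij}$ contribute at most $C\|f\|^2_{\mathcal Q}$. By the last inequality, so do the negative parts. Thus $L[f]+C\|f\|^2$ is equivalent to $\|f\|_{\mathcal Q}^2$ on $\mathcal S$, and by density on $\mathcal Q$. This proves the first claim.

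*Step 2: compactness and lower semicontinuity.* Consider a sequence $\eta\to0$ and unit vectors $\xi^\eta$ for which $A_\eta[\xi^\eta]$ is bounded. By (4.1) their masses are tight in both $k$ and $x$. Hence a subsequence converges in $L^2$ to some $\xi$, whose components have finite $\mathcal Q$-norm by Fatou's lemma.

Choose $C$ such that $\tilde A:=A_\eta+C\ge0$ for all $\eta\le\frac12$. For $\phi$ as in (4.2), the Schwarz inequality gives

$$|\langle\xi^\eta,\tilde A\phi\rangle|^2\le\tilde A[\xi^\eta]\,\tilde A[\phi]=\mathcal O(\Lambda).$$

Dividing by $\Lambda^2$ and using (4.2), we get $\sum_{i\ne j}\langle\xi_i,\phi_i-\phi_j\rangle=0$ for all such $\phi$. This means that all the $\xi_i$ are equal, so $\xi=\iota u$ with $u\in\mathcal Q$.

Next, for $f\in\mathcal S$ the positivity of $\tilde A$ gives

$$\tilde A[\xi^\eta]\ge2\operatorname{Re}\langle\xi^\eta,\tilde A\iota f\rangle-\tilde A[\iota f].$$

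We pass to the limit by (4.3) and then let $f\to u$ in $\mathcal Q$. The result is

$$\liminf A_\eta[\xi^\eta]\ge L[u].\tag{4.4}$$

*Step 3: the minimax values.* Let $\tilde a_n(\eta):=a_n+(N-1)\Lambda$ be the minimax values of $A_\eta$. Using $n$-dimensional trial spaces in $\iota\mathcal S$ and (4.3), we get $\limsup\tilde a_n(\eta)\le\ell_n$.

Conversely, take a sequence $\eta\to0$ realizing $\liminf\tilde a_n(\eta)$. Choose $n$-dimensional subspaces on whose unit spheres $A_\eta\le\tilde a_n(\eta)+\eta$. By Step 2, orthonormal bases of these subspaces converge along a subsequence to an orthonormal system $\iota u_1,\dots,\iota u_n$ with $u_i\in\mathcal Q$. Applying (4.4) to linear combinations, we see that $L\le\liminf\tilde a_n(\eta)$ on the unit sphere of the span of the $u_i$.

Hence $\tilde a_n(\eta)\to\ell_n$, and Proposition 2.2 gives

$$\lambda_n=-\eta^{-(N-1)}e^{-\ell_n}(1+o(1)),\qquad\eta^{-1}=\frac Mm+1 .$$

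Finally, take $n'$ with $\ell_{n'}>\ell_n$. For small $\eta$ we have $\lambda_n<\lambda_{n'}\le\inf\sigma_{\rm ess}(H)$, so $\lambda_1,\dots,\lambda_n$ are discrete eigenvalues. ∎

**Remarks 4.3.** (a) Comparing with Theorem 3.1, we see that for two distinguishable heavy particles the spectrum of $L$ consists of the numbers $\ln2+2\sigma_n$, $n\ge0$, with multiplicities $2n+1$.

(b) In particular, one light particle binds any given number of heavy fermions when $M/m$ is large enough, and the number of bound states tends to infinity. Binding at large mass ratio was predicted for large $N$ by the mean-field analysis of [GTP].

## 5. Concluding remarks

(a) The two parts of Theorem 3.1 show where the *Born–Oppenheimer approximation* is valid. The ratio of (1.2) to the true leading term is $e^{2\sigma_n-2\gamma}(n+\frac12)^{-2}$. The sequence $\sigma_n-\ln(n+\frac12)$ decreases strictly to $\gamma$, so this ratio exceeds one for every $n$. It equals approximately $1.261$, $1.035$ and $1.013$ for $n=0,1,2$. The error thus does not disappear as $M/m\to\infty$, but only as $n\to\infty$.

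On the other hand, put $R=|r|/\sqrt E$. The region $\{a>1\}$ in Step 4 of Sec. 3.4 is then $\{Ep^2-\kappa(R)^2<-E\}$, which is the classically allowed region for the Born–Oppenheimer potential. The approximation therefore gives the correct leading term of the counting function, at all energies up to and including the dimer threshold.

(b) We close with some *open problems*.

- Our bounds do not resolve the splitting of the multiplet $\lambda_{n,l}$, $|l|\le n$. It should be accessible by perturbation theory applied to (3.4).
- For $N\ge3$ we have no rate of convergence in Theorem 4.1. The form of (4.2) suggests a relative correction of order $1/\ln(M/m)$. We also do not know whether the spectrum of $L$ can be found explicitly in this case.
- For heavy bosons one can add a contact interaction between the heavy particles. We expect that the leading term of each level is unchanged if the binding energy of the heavy pair is kept fixed.
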